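\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\mcS}{\mathcal S}
\newcommand{\Rem}{\mathcal R}
\newcommand{\Id}{\mathbb I}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Short Proof of Global Well-posedness for the Two Dimensional
Beris--Edwards System with a Cubic Elastic Term}
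\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Liu, Wu and Xu on the
co-rotational Beris--Edwards system on the two dimensional torus. The elastic
energy includes a cubic term, and the theorem provides a unique global weak
solution whenever the initial $Q$-tensor is small in $L^\infty$. We obtain the
solution as the limit of a single sequence of polynomial ordinary differential
equations, namely a Galerkin scheme with a penalty whose exponent grows with the
number of modes. The energy law alone keeps the approximations small in
$L^\infty$, and a pointwise computation shows that the penalty disappears in the
limit.
\end{abstract}

\section{Introduction}

In the Landau--de Gennes theory \cite{dGP}, a planar nematic liquid crystal is
described by a field $Q$ with values in the space $\mcS$ of symmetric traceless
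$2\times2$ matrices. On the torus $\T=\R^2/\mathbb Z^2$, its free energy is
$\E(Q)=\int_{\T}\F(Q,\nabla Q)\,dx$ with
\begin{align*}
\F&=L_1Q_{ij,k}Q_{ij,k}+L_2Q_{ik,j}Q_{ij,k}+L_3Q_{ij,j}Q_{ik,k}
+L_4Q_{lk}Q_{ij,k}Q_{ij,l}\\
&\quad+\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\big(\tr(Q^2)\big)^2 .
\end{align*}
Here $Q_{ij,k}=\p_kQ_{ij}$ and repeated indices are summed. The cubic term with
coefficient $L_4$ is needed to recover the general Oseen--Frank energy, but it
makes $\E$ unbounded from below \cite{BM,IXZ}.

The co-rotational Beris--Edwards system \cite{BE} couples $Q$ to an
incompressible fluid with velocity $\bu$, pressure $P$ and viscosity $\nu>0$:
\begin{align}
&\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla P=\nabla\cdot(\sigma^a+\sigma^s),
\qquad \nabla\cdot\bu=0,\label{NS}\\
&\p_tQ+B(Q)\bu=H(Q),\label{Qeq}\\
&\bu|_{t=0}=\bu_0,\qquad Q|_{t=0}=Q_0.\label{IC}
\end{align}
With $[Q,M]=QM-MQ$ and $(\nabla\bv)_{ij}=\p_jv_i$, the effect of advection and
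rotation is
\[
B(Q)\bv=\bv\cdot\nabla Q+[Q,\omega(\bv)],\qquad
\omega(\bv)=\tfrac12\big(\nabla\bv-(\nabla\bv)^T\big).
\]
The molecular field, including the Lagrange multipliers for the constraint
$Q\in\mcS$, is
\begin{equation}\label{H}
H(Q)=\p_k\big(A_{kl}(Q)\p_lQ\big)
-L_4\Big(\nabla Q\odot\nabla Q-\frac12|\nabla Q|^2\,\Id\Big)-(a+c|Q|^2)Q,
\end{equation}
where
\[
A(Q)=\zeta\Id+2L_4Q,\qquad \zeta=2L_1+L_2+L_3,\qquad
(\nabla Q\odot\nabla Q)_{ij}=\p_iQ:\p_jQ.
\]
It is denoted by $\mathcal H+\lambda\Id+\mu-\mu^T$ in \cite{LWX}. The stresses
are $\sigma^a=[Q,H(Q)]$ and
\begin{align*}
\sigma^s_{ij}&=-\frac{\p\F}{\p Q_{kl,j}}Q_{kl,i}\\
&=-2\big(L_1Q_{kl,i}Q_{kl,j}+L_2Q_{kj,l}Q_{kl,i}+L_3Q_{kl,l}Q_{kj,i}
+L_4Q_{jm}Q_{kl,m}Q_{kl,i}\big).
\end{align*}
As in \cite{LWX}, our standing assumptions are
\begin{equation}\label{coef}
L_4\neq0,\qquad \kappa:=\min\{L_1+L_2,\,L_1+L_3\}>0,\qquad c>0,
\end{equation}
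so that $\zeta\geq2\kappa>0$. We also use the same notion of solution. The
notation is collected in Section 2.1.

\begin{definition}\label{def}
Let $T>0$ and $D_T=\T\times(0,T)$. A weak solution of \eqref{NS}--\eqref{IC} is
a pair $(\bu,Q)$, with $Q$ taking values in $\mcS$, such that
\begin{equation}\label{reg}
\begin{aligned}
&\bu\in H^1(0,T;(H^1_\sigma)')\cap C([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma),\\
&Q\in H^1(0,T;L^2)\cap C([0,T];H^1)\cap L^2(0,T;H^2)\cap L^\infty(D_T),
\end{aligned}
\end{equation}
\eqref{Qeq} holds a.e.\ in $D_T$, \eqref{IC} is satisfied,
\begin{equation}\label{weak}
\int_0^T\langle\p_t\bu,\bv\rangle\,dt
=\int_0^T(\bu\otimes\bu-\nu\nabla\bu-\sigma^a-\sigma^s,\nabla\bv)\,dt
\end{equation}
for all $\bv\in L^2(0,T;H^1_\sigma)$, and for all $t\in[0,T]$,
\begin{equation}\label{law}
\frac12\|\bu(t)\|^2+\E(Q(t))+\int_0^t\big(\nu\|\nabla\bu\|^2+\|H(Q)\|^2\big)\,ds
=\frac12\|\bu_0\|^2+\E(Q_0).
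\end{equation}
\end{definition}

We prove the theorem of Liu, Wu and Xu in the following explicit form.

\begin{theorem}\label{main}
Assume \eqref{coef}. Let $T>0$, and let $\eta>0$ satisfy
\begin{equation}\label{eta}
11|L_4|\sqrt\eta<\zeta,\qquad 4|L_4|\eta\leq\zeta\sqrt\nu,\qquad a\geq-c\eta.
\end{equation}
Then for all $\bu_0\in L^2_\sigma$ and $Q_0\in H^1(\T,\mcS)\cap L^\infty$ with
$\|Q_0\|_{L^\infty}\leq\sqrt\eta$, problem \eqref{NS}--\eqref{IC} has exactly
one weak solution in the sense of Definition \ref{def}. This solution satisfies
$\|Q\|_{L^\infty(D_T)}\leq\sqrt\eta$.
\end{theorem}

\begin{remark}
(1) Since $\zeta\geq2\kappa$, the first two conditions in \eqref{eta} hold for
\[
\eta=\min\Big\{K_1\Big(\frac{\kappa}{L_4}\Big)^2,\
K_2\frac{\zeta}{|L_4|}\sqrt\nu\Big\}
\]
with $K_1=1/36$ and $K_2=1/4$, or with any smaller positive constants. Hence
Theorem \ref{main} contains \cite[Theorem 1.1]{LWX}.

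(2) The condition involving $\nu$ is used only for uniqueness. Uniqueness holds
among all weak solutions: the competing solution need not be small in
$L^\infty$.
\end{remark}

Let us recall some earlier work. For the one-constant elastic energy, Paicu and
Zarnescu \cite{PZ} constructed global weak solutions, and their uniqueness in
two dimensions was proved in \cite{DA,DAZ}. Wilkinson \cite{W} treated the
singular bulk potential of \cite{BM}, and a recent account of the literature is
given in \cite{HLLX}. When $L_4\neq0$, the energy law is useful only as long as
$\|Q\|_{L^\infty}$ is small. Iyer, Xu and Zarnescu \cite{IXZ} discovered that the
fluid-free gradient flow preserves this smallness. They constructed solutions
through an approximate system with a singular potential, for which they proved a
further maximum principle. A time discretization of the same flow was analyzed
in \cite{CSX}.

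For the coupled system, the only proof of Theorem \ref{main} known to us is the
original one in \cite{LWX}. There a hyperviscosity is added to \eqref{NS}, and
the regularized system is solved locally, for $Q_0\in H^2$, by a contraction
argument in $L^2(0,T;H^3)$. The solution is continued by means of a maximum
principle and higher order estimates. Two limits then remove the hyperviscosity
and the extra regularity of $Q_0$.

Our proof replaces all of these steps by one Galerkin limit. The obstacle to
such a scheme is that the projection destroys the maximum principle. We get
around it by projecting onto trigonometric polynomials of degree $n$ and adding
the convex term $\frac1{2n}(|Q|^2/\eta)^n$ to the energy density. The energy
then controls the $L^{2n}$-norm of $Q$, which for these polynomials agrees with
the $L^\infty$-norm up to a factor tending to $1$. Being convex, the penalty has
a good sign in the $H^2$-estimate. In the limit it may leave a force on the
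contact set $\{|Q|^2=\eta\}$. But the derivatives of $|Q|^2$ vanish a.e.\ on this
set, and evaluating the equation there shows that the force is zero. No
auxiliary partial differential equation has to be solved, and no estimate beyond
the class \eqref{reg} is needed.

The individual ingredients have precedents. Confining $Q$ by a convex potential
is the idea of \cite{BM,IXZ,W}, and a Galerkin scheme in which the
regularization of the potential is tied to the dimension appears in \cite{LX}.
Power penalties and their limiting multipliers are familiar from problems with
gradient constraints, see \cite{AF} and the references there. The comparison of
norms is Nikol'skii's inequality \cite{N}, and computing a multiplier on the
contact set is classical for obstacle problems \cite{KS}. Our contribution is to
combine them so that the approximations need no maximum principle. The estimate
in Lemma \ref{lemH}(i) is the one behind \cite[Lemma 2.4]{LWX}. For uniqueness we
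keep the strategy and the cancellation of \cite{LWX}, which build on
\cite{LLT,LTX}, but we bound all lower order terms at once. Everything we take
from these papers is proved below.

The paper is arranged as follows. Section 2 contains notation and two lemmas on
$H(Q)$. Section 3 gives the energy law and the computation on the contact set.
The approximate system is solved in Section 4, and Theorem \ref{main} is proved
in Section 5. The variational identities are checked in the Appendix.

\section{Preliminaries}

\subsection{Functional settings and notations}

Function spaces are taken over $\T$ unless another domain is shown, and the
subscript $\sigma$ indicates divergence-free vector fields. We write $\|\cdot\|$
and $(\cdot,\cdot)$ for the norm and inner product of $L^2$,
$\langle\cdot,\cdot\rangle$ for duality, $M:N=\tr(M^TN)$, and $|\cdot|$ for the
Euclidean norm of any tensor. Note that $\|\nabla^2f\|=\|\Delta f\|$ on $\T$.

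The degree of a trigonometric polynomial is its largest degree in a single
variable. Let $\Pi_n$ be the orthogonal projection in $L^2$ onto trigonometric
polynomials of degree at most $n$, and let $F_n$ be the Fej\'er mean of the same
degree. Both commute with derivatives. Since the Fej\'er kernel is a probability
density, $F_n$ does not increase the norm of $L^\infty$ or $H^s$. Moreover,
$F_nf\to f$ in $H^s$ for $f\in H^s$.

We use four textbook facts.
\begin{itemize}
\item[(F1)] Ladyzhenskaya's inequality
$\|f\|_{L^4}^2\leq C\|f\|(\|f\|+\|\nabla f\|)$, see \cite{T}. It gives
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\hookrightarrow L^4(D_T)$.
\item[(F2)] If $X_0\hookrightarrow X_1\hookrightarrow X_2$ are Hilbert spaces
and the first embedding is compact, then $L^2(0,T;X_0)\cap H^1(0,T;X_2)$ embeds
compactly into $L^2(0,T;X_1)$, see \cite{S}.
\item[(F3)] For a Gelfand triple $X_0\hookrightarrow X_1\hookrightarrow X_0'$,
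every $f\in L^2(0,T;X_0)\cap H^1(0,T;X_0')$ belongs to $C([0,T];X_1)$, and
$\frac d{dt}\|f\|_{X_1}^2=2\langle\p_tf,f\rangle$, see \cite{T}.
\item[(F4)] The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e.\ on
each of its level sets, see \cite[Lemma 7.7]{GT}.
\end{itemize}

\subsection{Useful lemmas}

If $Q,M\in\mcS$, then $[Q,M]$ is skew-symmetric, and cyclicity of the trace
gives
\begin{equation}\label{comm}
[Q,M]:\nabla\bv=[Q,M]:\omega(\bv)=M:[Q,\omega(\bv)].
\end{equation}
Taking $M=Q$, we find
\begin{equation}\label{QB}
Q:B(Q)\bv=\tfrac12\,\bv\cdot\nabla|Q|^2 .
\end{equation}
The fields $B(Q)\bv$ and $H(Q)$ take values in $\mcS$. The first lemma expresses
the variational structure of the system, and its proof is in the Appendix.

\begin{lemma}\label{lemvar}
For $Q,V\in H^2(\T,\mcS)$ and $\bv\in H^1_\sigma$, we have
\begin{align}
&\E(Q)=\int_{\T}\Big(\frac\zeta2|\nabla Q|^2+L_4Q_{kl}\,\p_kQ:\p_lQ
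+\frac a2|Q|^2+\frac c4|Q|^4\Big)dx,\label{E}\\
&\frac d{ds}\E(Q+sV)\Big|_{s=0}=-(H(Q),V),\label{dE}\\
&(\sigma^a+\sigma^s,\nabla\bv)=(H(Q),B(Q)\bv).\label{stress}
\end{align}
\end{lemma}

\begin{lemma}\label{lemH}
(i) If $Q\in H^2(\T,\mcS)$ and $|Q|\leq\rho$, then
\[
\|H(Q)-\zeta\Delta Q\|\leq11|L_4|\rho\,\|\Delta Q\|+|a|\rho+c\rho^3 .
\]
(ii) If $Q_n$ is bounded in $L^\infty(D_T)\cap L^2(0,T;H^2(\T,\mcS))$ and
$Q_n\to Q$ in $L^2(0,T;H^1)$, then $H(Q_n)\rightharpoonup H(Q)$ weakly in
$L^2(D_T)$.
\end{lemma}

\begin{proof}
(i) With $p=Q_{11}$ and $q=Q_{12}$, we have
\begin{equation}\label{pq}
\nabla\cdot Q=(\p_1p+\p_2q,\ \p_1q-\p_2p),\qquad
|\nabla Q|^2=2|\nabla p|^2+2|\nabla q|^2,
\end{equation}
so $|\nabla\cdot Q|\leq|\nabla Q|$. Expanding the divergence in \eqref{H}
therefore yields
\[
|H(Q)-\zeta\Delta Q|\leq2|L_4|\rho|\nabla^2Q|+3|L_4||\nabla Q|^2
+|a|\rho+c\rho^3 .
\]
It remains to note that $\|\nabla Q\|_{L^4}^2\leq3\rho\|\Delta Q\|$, because
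\begin{align*}
\|\nabla Q\|_{L^4}^4&=-\int_{\T}Q:\p_k\big(|\nabla Q|^2\p_kQ\big)\,dx\\
&\leq\rho\int_{\T}|\nabla Q|^2\big(|\Delta Q|+2|\nabla^2Q|\big)\,dx
\leq3\rho\|\nabla Q\|_{L^4}^2\|\Delta Q\|.
\end{align*}

(ii) By (i), $H(Q_n)$ is bounded in $L^2(D_T)$. It converges to $H(Q)$ in the
sense of distributions, since $A_{kl}(Q_n)\p_lQ_n$,
$\nabla Q_n\odot\nabla Q_n$ and $(a+c|Q_n|^2)Q_n$ converge in $L^1(D_T)$ to the
corresponding expressions in $Q$.
\end{proof}

\section{Basic Energy Law and Maximum Principle}

We first show that the energy identity follows from the other requirements of
Definition \ref{def}.

\begin{proposition}\label{proplaw}
If $(\bu,Q)$ satisfies \eqref{Qeq}, \eqref{IC}, \eqref{reg} and \eqref{weak},
then \eqref{law} holds for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
The field $Q^m=F_mQ$ is an $H^1$ curve in a finite dimensional space, so
\eqref{dE} gives
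\[
\E(Q^m(t))-\E(Q^m(0))=-\int_0^t(H(Q^m),\p_tQ^m)\,ds.
\]
Let $m\to\infty$. For each $t$, the sequence $Q^m(t)$ is bounded in $L^\infty$
and tends to $Q(t)$ in $H^1$, hence $\E(Q^m(t))\to\E(Q(t))$. In $L^2(D_T)$ we
have $\p_tQ^m\to\p_tQ$ and, by Lemma \ref{lemH}(ii),
$H(Q^m)\rightharpoonup H(Q)$. Using \eqref{Qeq}, we obtain
\[
\E(Q(t))-\E(Q_0)=-\int_0^t\|H(Q)\|^2\,ds+\int_0^t(H(Q),B(Q)\bu)\,ds.
\]
On the other hand, taking $\bv=\bu\,\mathbf 1_{(0,t)}$ in \eqref{weak} and using
(F3) and \eqref{stress}, we get
\[
\frac12\|\bu(t)\|^2-\frac12\|\bu_0\|^2
=-\nu\int_0^t\|\nabla\bu\|^2\,ds-\int_0^t(H(Q),B(Q)\bu)\,ds.
\]
The sum of these identities is \eqref{law}.
\end{proof}

The maximum principle of \cite{IXZ,LWX} enters our proof only through the
following pointwise inequality, in which $Q$ is not assumed to solve any
equation.

\begin{lemma}\label{lemcontact}
Let $\eta>0$, $3|L_4|\sqrt\eta\leq\zeta$ and $a\geq-c\eta$. Let
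$\bu\in L^2(0,T;H^1_\sigma)$, and let
$Q\in H^1(0,T;L^2)\cap L^2(0,T;H^2)\cap L^\infty(D_T)$ take values in $\mcS$.
Then
\[
Q:\big(H(Q)-\p_tQ-B(Q)\bu\big)\leq0\quad\text{a.e.\ on }
\Gamma:=\{(x,t)\in D_T:\ |Q|^2=\eta\}.
\]
\end{lemma}

\begin{proof}
The function $\phi=|Q|^2$ belongs to $H^1(D_T)$, and $\phi(t)\in H^2$ for
a.e.\ $t$. By (F4), $\p_t\phi$ and $\p_k\phi$ vanish a.e.\ on $\Gamma$. Applying
(F4) to $\p_k\phi(t)$ shows that $\p_k\p_l\phi$ does too. Thus, a.e.\ on
$\Gamma$,
\[
Q:\p_tQ=0,\qquad Q:\p_kQ=0,\qquad Q:\p_k\p_lQ=-\p_kQ:\p_lQ,
\]
and $Q:B(Q)\bu=0$ by \eqref{QB}. Inserting these relations and $Q:\Id=0$ into
\eqref{H}, we find
\begin{align*}
Q:H(Q)&=-\zeta|\nabla Q|^2-3L_4Q_{kl}\,\p_kQ:\p_lQ-(a+c\eta)\eta\\
&\leq-\big(\zeta-3|L_4|\sqrt\eta\big)|\nabla Q|^2-(a+c\eta)\eta\leq0.\qedhere
\end{align*}
\end{proof}

\section{Global Solvability of an Approximate System}

From now on the hypotheses of Theorem \ref{main} are in force. Let $U_n$ and
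$S_n$ be the spaces of divergence-free and of $\mcS$-valued trigonometric
polynomials of degree at most $n$, respectively. Define the convex polynomial
\[
\Psi_n(Q)=\frac1{2n}\Big(\frac{|Q|^2}{\eta}\Big)^n,\qquad Q\in\mcS .
\]
We look for $(\bu_n(t),Q_n(t))\in U_n\times S_n$ such that
\begin{align}
&(\p_t\bu_n,\bv)=(\bu_n\otimes\bu_n-\nu\nabla\bu_n,\nabla\bv)-(H_n,B(Q_n)\bv),
\quad\forall\,\bv\in U_n,\label{Gu}\\
&\p_tQ_n+\Pi_n\big(B(Q_n)\bu_n\big)=H_n,\label{GQ}\\
&\bu_n(0)=\Pi_n\bu_0,\qquad Q_n(0)=F_nQ_0,\label{G0}
\end{align}
where
\[
H_n=\Pi_nH(Q_n)-\Lambda_n,\qquad \Lambda_n=\Pi_n\Psi_n'(Q_n).
\]
This is an ordinary differential equation with polynomial right-hand side, so it
has a smooth solution on a maximal interval $[0,T_n)$.

\begin{proposition}\label{propG}
For all large $n$ we have $T_n=\infty$. Moreover,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\|Q_n\|_{L^\infty(D_T)}\leq\sqrt\eta,
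\end{equation}
and the following sequences are bounded:
\begin{align*}
&\bu_n\ \text{ in }\ L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\cap H^1(0,T;(H^2_\sigma)'),\\
&Q_n\ \text{ in }\ L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),\\
&\Lambda_n\ \text{ and }\ B(Q_n)\bu_n\ \text{ in }\ L^2(D_T).
\end{align*}
\end{proposition}

\begin{proof}
Fix $\rho>\sqrt\eta$ with $11|L_4|\rho<\zeta$. The constants below do not depend
on $n$.

\medskip
\noindent\textbf{Step 1}. Energy estimate.
\smallskip

Since $\p_tQ_n$ and $H_n$ lie in $S_n$, \eqref{dE} and \eqref{GQ} give
\[
\frac d{dt}\Big(\E(Q_n)+\int_{\T}\Psi_n(Q_n)\,dx\Big)=-(H_n,\p_tQ_n)
=-\|H_n\|^2+(H_n,B(Q_n)\bu_n).
\]
Adding \eqref{Gu} with $\bv=\bu_n$, we obtain
\[
\frac d{dt}\Big(\frac12\|\bu_n\|^2+\E(Q_n)+\int_{\T}\Psi_n(Q_n)\,dx\Big)
+\nu\|\nabla\bu_n\|^2+\|H_n\|^2=0.
\]
The initial energy is bounded uniformly in $n$, because $|F_nQ_0|\leq\sqrt\eta$
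and $\|\nabla F_nQ_0\|\leq\|\nabla Q_0\|$. Let $[0,\tau_n)$ be the largest
interval of this form in $[0,T_n)$ on which $\|Q_n\|_{L^\infty}\leq\rho$. On this
interval \eqref{E} gives $\E(Q_n)\geq\frac\zeta4\|\nabla Q_n\|^2-\frac{a^2}{4c}$.
Hence there is a constant $M>0$ such that, for $t<\tau_n$,
\begin{equation}\label{M}
\frac12\|\bu_n\|^2+\frac\zeta4\|\nabla Q_n\|^2+\int_{\T}\Psi_n(Q_n)\,dx
+\int_0^t\big(\nu\|\nabla\bu_n\|^2+\|H_n\|^2\big)\,ds\leq M.
\end{equation}

\medskip
\noindent\textbf{Step 2}. $L^\infty$-estimate.
\smallskip

For $t<\tau_n$, the function $f=(|Q_n(t)|^2/\eta)^n$ is a nonnegative
trigonometric polynomial of degree at most $2n^2$. It has at most
$(4n^2+1)^2\leq25n^4$ nonzero Fourier coefficients, and by \eqref{M} each has
modulus at most $\int_{\T}f\,dx\leq2nM$. So $f\leq50Mn^5$, that is,
\[
\|Q_n(t)\|_{L^\infty}^2\leq\eta_n:=\eta\,(50Mn^5)^{1/n},\qquad t<\tau_n.
\]
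Since $\eta_n\to\eta$, we have $\eta_n<\rho^2$ for large $n$, and continuity in
time forces $\tau_n=T_n$. The solution then stays in a bounded subset of
$U_n\times S_n$, so $T_n=\infty$. This also proves \eqref{limsup}, and shows
that \eqref{M} holds for all $t$.

\medskip
\noindent\textbf{Step 3}. Second derivatives and time derivatives.
\smallskip

As $\Delta Q_n\in S_n$, the convexity of $\Psi_n$ and Lemma \ref{lemH}(i) yield
\begin{align*}
(H_n,\Delta Q_n)&=(H(Q_n),\Delta Q_n)
+\int_{\T}\p_kQ_n:\Psi_n''(Q_n)\p_kQ_n\,dx\\
&\geq\big(\zeta-11|L_4|\rho\big)\|\Delta Q_n\|^2-C\|\Delta Q_n\|.
\end{align*}
Thus $\|\Delta Q_n\|\leq C(1+\|H_n\|)$, and $Q_n$ is bounded in $L^2(0,T;H^2)$ by
\eqref{M}. It follows from Lemma \ref{lemH}(i) that $H(Q_n)$, and hence
$\Lambda_n=\Pi_nH(Q_n)-H_n$, is bounded in $L^2(D_T)$.

By (F1), $\bu_n$ and $\nabla Q_n$ are bounded in $L^4(D_T)$. Therefore
$B(Q_n)\bu_n$ and, by \eqref{GQ}, $\p_tQ_n$ are bounded in $L^2(D_T)$. Finally,
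$\|B(Q_n)\bv\|\leq C\|\bv\|_{H^2}$ by \eqref{M} and the embedding
$H^2\hookrightarrow L^\infty$. Testing \eqref{Gu} with $\Pi_n\bv$ for
$\bv\in H^2_\sigma$, we get
\[
\|\p_t\bu_n\|_{(H^2_\sigma)'}\leq
C\big(\|\bu_n\|_{L^4}^2+\|\nabla\bu_n\|+\|H_n\|\big),
\]
and the right-hand side is bounded in $L^2(0,T)$.
\end{proof}

\section{Proof of the Main Result}

\subsection{Global existence}

\begin{lemma}\label{lemex}
Problem \eqref{NS}--\eqref{IC} has a weak solution with $|Q|\leq\sqrt\eta$
a.e.\ in $D_T$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Passage to the limit in the $Q$-equation.
\smallskip

Along a subsequence, $(\bu_n,Q_n,\Lambda_n)$ converges to some $(\bu,Q,\Lambda)$
weakly, or weakly star, in the spaces of Proposition \ref{propG}. By (F2),
\[
\bu_n\to\bu\ \text{ in }L^2(D_T),\qquad Q_n\to Q\ \text{ in }L^2(0,T;H^1).
\]
The bound $|Q|\leq\sqrt\eta$ follows from \eqref{limsup}. The initial conditions
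\eqref{IC} follow from \eqref{G0} and the weak convergence in
$H^1(0,T;(H^2_\sigma)')\times H^1(0,T;L^2)$.

Each product in $B(Q_n)\bu_n$ has one factor converging strongly and the other
weakly in $L^2(D_T)$. Being bounded in $L^2(D_T)$, this sequence converges weakly
there to $B(Q)\bu$. By Lemma \ref{lemH}(ii),
$H_n\rightharpoonup H(Q)-\Lambda$ in $L^2(D_T)$. The projections do not affect
these weak limits, because $\Pi_n$ is self-adjoint and tends strongly to the
identity. Hence \eqref{GQ} becomes
\begin{equation}\label{Lambda}
\Lambda=H(Q)-\p_tQ-B(Q)\bu\quad\text{a.e.\ in }D_T.
\end{equation}

\medskip
\noindent\textbf{Step 2}. The multiplier $\Lambda$ vanishes.
\smallskip

Set $V=\sqrt\eta\,\Lambda/|\Lambda|$ where $\Lambda\neq0$, and $V=0$ elsewhere.
Then $V_n=F_nV$ satisfies $V_n(t)\in S_n$, $|V_n|\leq\sqrt\eta$ and $V_n\to V$ in
$L^2(D_T)$. Since $\Psi_n$ is convex and nonnegative,
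\[
\int_0^T(\Lambda_n,V_n-Q_n)\,dt=\int_0^T(\Psi_n'(Q_n),V_n-Q_n)\,dt
\leq\int_{D_T}\Psi_n(V_n)\,dxdt\leq\frac T{2n}.
\]
Letting $n\to\infty$, we obtain
\[
\int_{D_T}\big(\sqrt\eta\,|\Lambda|-Q:\Lambda\big)\,dxdt\leq0.
\]
The integrand is nonnegative because $|Q|\leq\sqrt\eta$, so
$\sqrt\eta\,|\Lambda|=Q:\Lambda$ a.e. Where $|Q|<\sqrt\eta$, this forces
$\Lambda=0$. Where $|Q|=\sqrt\eta$, Lemma \ref{lemcontact} and \eqref{Lambda}
give $Q:\Lambda\leq0$, and again $\Lambda=0$. Thus \eqref{Qeq} holds, and
$H_n\rightharpoonup H(Q)$ in $L^2(D_T)$.

\medskip
\noindent\textbf{Step 3}. The momentum equation.
\smallskip

Let $\bv\in L^\infty(0,T;U_m)$ with $m$ fixed. Then $B(Q_n)\bv\to B(Q)\bv$ in
$L^2(D_T)$, and $\bu_n\otimes\bu_n\to\bu\otimes\bu$ in $L^1(D_T)$. Integrating
\eqref{Gu} in time, passing to the limit and using \eqref{stress}, we obtain
\eqref{weak} for such $\bv$. The tensor
$\bu\otimes\bu-\nu\nabla\bu-\sigma^a-\sigma^s$ belongs to $L^2(D_T)$, since
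$\bu,\nabla Q\in L^4(D_T)$, $H(Q)\in L^2(D_T)$ and $Q$ is bounded. By density,
$\p_t\bu\in L^2(0,T;(H^1_\sigma)')$ and \eqref{weak} holds for all
$\bv\in L^2(0,T;H^1_\sigma)$.

The continuity in time required in \eqref{reg} follows from (F3), applied to the
triples $(H^1_\sigma,L^2_\sigma,(H^1_\sigma)')$ and $(H^2,H^1,L^2)$. The energy
identity is given by Proposition \ref{proplaw}.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lemun}
Let $(\bu_1,Q_1)$ and $(\bu_2,Q_2)$ be weak solutions with the same initial
data. If $|Q_1|\leq\sqrt\eta$ a.e.\ in $D_T$, then they coincide.
\end{lemma}

\begin{proof}
A bar denotes the difference between the two solutions, for instance
$\bar Q=Q_1-Q_2$ and $\bar H=H(Q_1)-H(Q_2)$. Spatially constant test functions in
\eqref{weak} show that $\bar\bu$ has zero mean. We may therefore define
\[
\bw=(-\Delta)^{-1}\bar\bu\in H^1(0,T;H^1_\sigma)\cap L^2(0,T;H^3),\qquad
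W=\omega(\bw),
\]
so that $\omega(\bar\bu)=-\Delta W$ and $\|\nabla W\|\leq\|\Delta\bw\|$. Put
$A=A(Q_1)$ and
\[
X=|\nabla\bw|+|\bar Q|,\qquad Y=|\nabla^2\bw|+|\nabla\bar Q|,\qquad
g=1+\sum_{i=1}^2\big(|\bu_i|+|\nabla Q_i|+|\nabla^2Q_i|^{1/2}\big).
\]
By \eqref{reg} and (F1), $g\in L^4(D_T)$. In this proof, constants may depend on
$\|Q_2\|_{L^\infty(D_T)}$.

\medskip
\noindent\textbf{Step 1}. Lower order terms.
\smallskip

Write $O(Z)$ for any expression bounded pointwise by a constant times
$Z:=gY+g^2X$. Clearly $\bu_1\otimes\bu_1-\bu_2\otimes\bu_2$,
$\bar\bu\cdot\nabla Q_1$ and $\bar\sigma^s$ are $O(Z)$. From the identity
\[
A_{kl}(Q_1)\p_lQ_1-A_{kl}(Q_2)\p_lQ_2=A_{kl}\p_l\bar Q+2L_4\bar Q_{kl}\p_lQ_2
\]
and the bound $|H(Q_2)|\leq Cg^2$, we also get
\begin{equation}\label{barH}
\begin{aligned}
\bar H&=\p_k(A_{kl}\p_l\bar Q)+O(Z),\\
\bar\sigma^a&=[Q_1,\bar H]+[\bar Q,H(Q_2)]=[Q_1,\bar H]+O(Z).
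\end{aligned}
\end{equation}
Let $\Rem$ stand for any quantity bounded in modulus by $C\int_{\T}XZ\,dx$.
Since $|\nabla X|\leq Y$, (F1) gives $\|X\|_{L^4}^2\leq C\|X\|(\|X\|+\|Y\|)$. As
$g\geq1$, the H\"older and Young inequalities show that for every
$\varepsilon>0$,
\begin{equation}\label{R}
|\Rem|\leq C\|g\|_{L^4}\|X\|_{L^4}\|Y\|+C\|g\|_{L^4}^2\|X\|_{L^4}^2
\leq\varepsilon\|Y\|^2+C_\varepsilon\|g\|_{L^4}^4\|X\|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2}. Leading terms.
\smallskip

Test the difference of the momentum equations with $\bw$. By \eqref{barH},
\eqref{comm} and an integration by parts,
\begin{equation}\label{un1}
\begin{aligned}
\frac12\frac d{dt}\|\nabla\bw\|^2+\nu\|\Delta\bw\|^2
&=-(\bar H,[Q_1,W])+\Rem\\
&=(A_{kl}\p_l\bar Q,[Q_1,\p_kW])+\Rem .
\end{aligned}
\end{equation}
Next, test $\p_t\bar Q+B(Q_1)\bar\bu+B(\bar Q)\bu_2=\bar H$ with $\bar Q$. The
term $(B(\bar Q)\bu_2,\bar Q)$ vanishes by \eqref{QB}, so
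\begin{equation}\label{un2}
\begin{aligned}
\frac12\frac d{dt}\|\bar Q\|^2+(A_{kl}\p_l\bar Q,\p_k\bar Q)
&=(\bar Q,[Q_1,\Delta W])+\Rem\\
&=-(\p_k\bar Q,[Q_1,\p_kW])+\Rem .
\end{aligned}
\end{equation}
In both integrations by parts, the term in which the derivative falls on $Q_1$
has integrand at most $CgXY$, and it is included in $\Rem$.

Now add \eqref{un1} and $\zeta$ times \eqref{un2}. Since $A-\zeta\Id=2L_4Q_1$,
the leading terms on the right combine to
\begin{align*}
2L_4\big((Q_1)_{kl}\p_l\bar Q,[Q_1,\p_kW]\big)
&\leq4|L_4|\eta\,\|\nabla\bar Q\|\|\Delta\bw\|\\
&\leq\frac\nu2\|\Delta\bw\|^2+\frac{\zeta^2}2\|\nabla\bar Q\|^2,
\end{align*}
by the second condition in \eqref{eta}. The first condition gives
$A\geq\frac34\zeta\Id$. Therefore
\[
\frac12\frac d{dt}\big(\|\nabla\bw\|^2+\zeta\|\bar Q\|^2\big)
+\frac\nu2\|\Delta\bw\|^2+\frac{\zeta^2}4\|\nabla\bar Q\|^2\leq|\Rem|.
\]
As $\|Y\|^2\leq2\|\Delta\bw\|^2+2\|\nabla\bar Q\|^2$, we can take $\varepsilon$
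small in \eqref{R} and conclude that $y=\|\nabla\bw\|^2+\zeta\|\bar Q\|^2$
satisfies $y'\leq C\|g\|_{L^4}^4\,y$ a.e.\ in $(0,T)$. Since $y$ is absolutely
continuous, $y(0)=0$ and $\|g\|_{L^4}^4\in L^1(0,T)$, Gronwall's lemma gives
$y\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{lemex} provides a weak solution with
$\|Q\|_{L^\infty(D_T)}\leq\sqrt\eta$. By Lemma \ref{lemun}, every weak solution
with the same initial data is equal to it. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemvar}]
Both sides of each identity are continuous in
$(Q,V,\bv)\in H^2\times H^2\times H^1$, so we may assume that the fields are
smooth. Two integrations by parts and \eqref{pq} give
\[
\int_{\T}Q_{ik,j}Q_{ij,k}\,dx=\|\nabla\cdot Q\|^2
=\frac12\|\nabla Q\|^2+2\int_{\T}(\p_1p\,\p_2q-\p_2p\,\p_1q)\,dx .
\]
The last integral is zero, and $\tr(Q^3)=0$ on $\mcS$. This proves \eqref{E}.
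Differentiating \eqref{E} in the direction $V$, we obtain
\[
\int_{\T}\Big(A_{kl}(Q)\p_lQ:\p_kV+L_4(\nabla Q\odot\nabla Q):V
+(a+c|Q|^2)Q:V\Big)dx,
\]
which equals $-(H(Q),V)$ because $\Id:V=0$. This is \eqref{dE}.

Finally, apply \eqref{dE} to the $\mcS$-valued field $V=\bv\cdot\nabla Q$,
computing the left-hand side from the original density $\F$. Since
$\p_jV=\bv\cdot\nabla\p_jQ+\p_jv_i\,\p_iQ$, the chain rule gives
\begin{align*}
-(H(Q),\bv\cdot\nabla Q)
&=\int_{\T}\Big(\frac{\p\F}{\p Q_{kl}}V_{kl}
+\frac{\p\F}{\p Q_{kl,j}}V_{kl,j}\Big)dx\\
&=\int_{\T}\bv\cdot\nabla\big(\F(Q,\nabla Q)\big)\,dx-(\sigma^s,\nabla\bv)
=-(\sigma^s,\nabla\bv),
\end{align*}
where we used $\nabla\cdot\bv=0$. By \eqref{comm}, we also have
$(\sigma^a,\nabla\bv)=(H(Q),[Q,\omega(\bv)])$. Together these two identities
give \eqref{stress}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} F. Alvarez and S. Flores, Existence and approximability results for
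variational problems under uniform constraints on the gradient by power penalty,
arXiv:1405.7417.

\bibitem{BM} J. M. Ball and A. Majumdar, Nematic liquid crystals: from
Maier--Saupe to a continuum theory, \emph{Mol. Cryst. Liq. Cryst.} \textbf{525}
(2010), 1--11.

\bibitem{BE} A. N. Beris and B. J. Edwards, \emph{Thermodynamics of Flowing
Systems with Internal Microstructure}, Oxford University Press, 1994.

\bibitem{CSX} Y. Cai, J. Shen and X. Xu, A stable scheme and its convergence
analysis for a 2D dynamic $Q$-tensor model of nematic liquid crystals,
\emph{Math. Models Methods Appl. Sci.} \textbf{27} (2017), 1459--1488.

\bibitem{DA} F. De Anna, A global 2D well-posedness result on the order tensor
liquid crystal theory, \emph{J. Differential Equations} \textbf{262} (2017),
3932--3979.

\bibitem{DAZ} F. De Anna and A. Zarnescu, Uniqueness of weak solutions of the
full coupled Navier--Stokes and $Q$-tensor system in 2D, \emph{Commun. Math.
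Sci.} \textbf{14} (2016), 2127--2178.

\bibitem{dGP} P. G. de Gennes and J. Prost, \emph{The Physics of Liquid
Crystals}, 2nd ed., Oxford University Press, 1993.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{HLLX} J. Huang, J. Lin, Q. Liu and X. Xu, Global well-posedness and
eigenvalue preservation for the initial-boundary value problem of the
co-rotational Beris--Edwards system with sixth-order potential in dimension two,
arXiv:2612.10798.

\bibitem{IXZ} G. Iyer, X. Xu and A. Zarnescu, Dynamic cubic instability in a 2D
$Q$-tensor model for liquid crystals, \emph{Math. Models Methods Appl. Sci.}
\textbf{25} (2015), 1477--1517.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to
Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi, Global well-posedness for
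the 2D Boussinesq system with anisotropic viscosity and without heat diffusion,
\emph{J. Differential Equations} \textbf{255} (2013), 2636--2654.

\bibitem{LTX} J. Li, E. S. Titi and Z. Xin, On the uniqueness of weak solutions
to the Ericksen--Leslie liquid crystal model in $\R^2$, \emph{Math. Models
Methods Appl. Sci.} \textbf{26} (2016), 803--822.

\bibitem{LWX} Y. Liu, H. Wu and X. Xu, Global well-posedness of the two
dimensional Beris--Edwards system with general Laudau--de Gennes free energy,
\emph{J. Differential Equations} \textbf{267} (2019), 6958--7001. Statement
numbers refer to arXiv:1810.09961.

\bibitem{LX} Y. Liu and X. Xu, Contact set of solutions to gradient flow of
Landau--de Gennes energy with a singular entropy potential, arXiv:2607.26354.

\bibitem{N} S. M. Nikol'skii, Inequalities for entire functions of finite degree
and their application in the theory of differentiable functions of several
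variables, \emph{Trudy Mat. Inst. Steklov.} \textbf{38} (1951), 244--278.

\bibitem{PZ} M. Paicu and A. Zarnescu, Energy dissipation and regularity for a
coupled Navier--Stokes and $Q$-tensor system, \emph{Arch. Ration. Mech. Anal.}
\textbf{203} (2012), 45--67.

\bibitem{S} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat.
Pura Appl.} \textbf{146} (1987), 65--96.

\bibitem{T} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical
Analysis}, AMS Chelsea, 2001.

\bibitem{W} M. Wilkinson, Strictly physical global weak solutions of a
Navier--Stokes $Q$-tensor system with singular potential, \emph{Arch. Ration.
Mech. Anal.} \textbf{218} (2015), 487--526.

\end{thebibliography}

\end{document}
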